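\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\st}{\mathfrak{st}_n(R)}
\newcommand{\sth}{\widehat{\mathfrak{st}}_n(R)}
\newcommand{\g}{\mathfrak g}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\begin{center}
{\large\bf Universal coverings of Steinberg Lie algebras\\ via $2\times2$ determinants}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gao and Shang proved that for $n=3,4$ the second homology group of the
Steinberg Lie algebra $\st$ consists of six copies of a commutative quotient of
$R$. We give a short proof which treats both values of $n$ together and works
from the defining relations alone. The copies correspond to the six ordered
partitions of the indices into two blocks of size at most two, and each copy is
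detected by a $2\times2$ determinant.
\end{abstract}

\section*{Introduction}

The Steinberg Lie algebra $\st$ is presented by the elementary commutator
relations among the off-diagonal matrices of $sl_n(R)$. By the work of Bloch
[Bl] and Kassel--Loday [KL], its second homology vanishes once $n\ge5$. Van der
Kallen [vdK] found that in small characteristic the universal covering of a
Chevalley algebra can have additional weights, which he called degenerate sums.
Gao and Shang [GS] computed $H_2(\st)$ for $n=3,4$ and associative $R$. Their
method was carried over to superalgebras in [CGS] and [GL], and to Leibniz
algebras in [JSS]. Welte [W] gave a second approach, through degenerate sums,
Jordan pairs and Tits--Kantor--Koecher algebras. It applies over any base ring
and allows alternative coordinates when $n=3$.

The aim of this note is a short, elementary proof of the theorem of Gao and
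Shang. To state it, fix a commutative ring $K$ and an associative $K$-algebra
$R$, both with $1$. Following [GS], write $r(3)=3$, $r(4)=2$ and
$$\mathcal I_m=mR+R[R,R],\qquad R_m=R/\mathcal I_m .$$

\head{Theorem.}{\it For $n=3,4$ there is an isomorphism of $K$-modules
$$H_2(\st)\cong R_{r(n)}^{\,6}.$$
In particular, $H_2(\st)\cong R^6$ when $R$ is commutative and $K$ has
characteristic $r(n)$.}
\medskip

In [GS] the algebra $R$ is assumed to have a $K$-basis containing $1$. We do not
need this hypothesis.

The proof in [GS] rests on a description of the subalgebra
$\sum[X_{ij}(R),X_{ji}(R)]$. For each of the two values of $n$, it then checks a
cocycle identity case by case, establishes a presentation of the resulting
extension, and lifts that presentation to an arbitrary central extension. Here
neither the description of the subalgebra nor the presentation of the extension
is needed. The cocycle identity becomes a single trace formula, (2.4), and the
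lifting is done once, for all $n$. In contrast with [W], we use no Jordan theory
and do not analyse the weight spaces of the covering. The computation of
$H_2(\st)$ quotes no earlier result on $\st$.

Several ingredients are borrowed. The module $U$ of Section 1 is the usual model
of the universal covering ([vdK], [N]). Lemma 3.1 follows Hopf's principle that
$H_2$ is carried by the defining relations. Its proof lifts a generator by
bracketing with an element which acts on it as $1$, as is done for $n=3$ in
[GS, \S3]; such eigenvalue arguments also underlie [vdK] and [W]. The use of a
spare index is the classical argument for $n\ge5$. The relations in Lemma 3.3 are
variants of (2.26), (2.27), (3.15) and (3.16) of [GS]. Our cocycles are those of
[GS] rewritten as determinants, and our six partitions correspond to the
degenerate sums of types $A_2$ and $A_3$.

Section 1 fixes the notation. Section 2 constructs the coverings for $n=4$ and
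$n=3$, and Section 3 shows that they are universal. Section 4 records the
consequences for $n\ge5$ and for $sl_n(R)$.

\section*{\S1 Basics on $\st$ and its homology}

Let $n\ge3$. The Lie $K$-algebra $L=\st$ has generators $X_{ij}(a)$, where
$a\in R$ and $1\le i\ne j\le n$, and relations
\begin{align}
&X_{ij}(a)\ \text{is $K$-linear in } a,\tag{1.1}\\
&[X_{ik}(a),X_{kj}(b)]=X_{ij}(ab)\quad(i,j,k\text{ distinct}),\tag{1.2}\\
&[X_{ij}(a),X_{kl}(b)]=0\quad(j\ne k\text{ and } i\ne l).\tag{1.3}
\end{align}
It is perfect by (1.2). We need only one further formula in $L$.

\head{Lemma 1.4.}{\it For $p\ne q$ let $h_{pq}=[X_{pq}(1),X_{qp}(1)]$. Put
$d_p=1$, $d_q=-1$ and $d_m=0$ for $m\ne p,q$. Then
$$[h_{pq},X_{ij}(a)]=(d_i-d_j)X_{ij}(a).$$}
\head{Proof:}If neither $i$ nor $j$ lies in $\{p,q\}$, use (1.3). For
$m\ne p,q$, the Jacobi identity gives
\begin{align*}
[h_{pq},X_{pm}(a)]&=[X_{pq}(1),X_{qm}(a)]=X_{pm}(a),\\
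[h_{pq},X_{mp}(a)]&=[X_{qp}(1),X_{mq}(a)]=-X_{mp}(a).
\end{align*}
As $h_{qp}=-h_{pq}$, this also settles $X_{qm}(a)$ and $X_{mq}(a)$. If
$\{i,j\}=\{p,q\}$, apply these cases to $X_{ij}(a)=[X_{im}(a),X_{mj}(1)]$.
$\Box$
\medskip

Let $U$ be the quotient of $\bigwedge^2_KL$ by the span of the elements
$x\wedge[y,z]+y\wedge[z,x]+z\wedge[x,y]$, and let $\la x,y\ra$ be the class of
$x\wedge y$. The defining relation of $U$ can be written
\begin{equation}
\la z,[x,y]\ra=\la[z,x],y\ra+\la x,[z,y]\ra.\tag{1.5}
\end{equation}
The bracket induces a linear map $\partial:U\to L$, $\la x,y\ra\mapsto[x,y]$, and
by the Chevalley--Eilenberg definition
$$H_2(L)=\ker\partial .$$
For a perfect Lie algebra over any $K$, the map $\partial:U\to L$ is the
universal covering, the bracket of $U$ being $[u,v]=\la\partial u,\partial v\ra$
(see [N] or [NS, 1.1]). So $H_2(L)$ has the same meaning here as in [GS].

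A {\it $2$-cocycle} on a Lie algebra, with values in a $K$-module $V$, is a
bilinear map $\psi$ such that $\psi(x,x)=0$ and
$$\psi(x,[y,z])+\psi(y,[z,x])+\psi(z,[x,y])=0.$$
A $2$-cocycle on $L$ induces a linear map $U\to V$, $\la x,y\ra\mapsto\psi(x,y)$.
It also makes $L\oplus V$ a Lie algebra, with
\begin{equation}
[(x,u),(y,v)]=([x,y],\psi(x,y)).\tag{1.6}
\end{equation}

Lastly, $a[b,c]-[b,c]a\in[R,R]$ for $a,b,c\in R$, whence
\begin{equation}
R[R,R]=[R,R]R.\tag{1.7}
\end{equation}
Thus $\mathcal I_m$ is a two-sided ideal, and $R_m$ is a commutative $K$-algebra
in which $m=0$.

\section*{\S2 Coverings of $\mathfrak{st}_4(R)$ and $\mathfrak{st}_3(R)$}

\head{Definition 2.1.}{\it Let $P_n$ be the set of ordered partitions
$\lambda=(I,J)$ of $\{1,\dots,n\}$ into two blocks, each with one or two
elements. For $\lambda\in P_n$ write $I=\{i,k\}$ and $J=\{j,l\}$ with $i\le k$
and $j\le l$, and set
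$$w_\lambda(a)=\la X_{ij}(a),X_{kl}(1)\ra\qquad(a\in R).$$}

By (1.3), $w_\lambda(a)\in H_2(L)$. Note that $|P_4|=\binom42=6$ and
$|P_3|=3+3=6$, while $P_n$ is empty for $n\ge5$.

For the rest of this section $n$ is $4$ or $3$. Put $A=R_{r(n)}$, and let $\bar a$
be the class of $a\in R$ in $A$. Let $\g$ be the Lie algebra of $n\times n$
matrices over $A$ of trace zero. In terms of the matrix units $e_{pq}$, the rule
$X_{pq}(a)\mapsto\bar a e_{pq}$ defines a homomorphism $L\to\g$.

Fix $\lambda=(I,J)\in P_n$. It gives a $\mathbb Z$-grading
$\g=\g_{-1}\oplus\g_0\oplus\g_1$, where $\g_1$ is the $I\times J$ block,
$\g_{-1}$ is the $J\times I$ block, and $\g_0$ is block diagonal. For $n=4$ we
view $\g_1$ as $M_2(A)$, with rows $i,k$ and columns $j,l$, and write $y^*$ for
the adjugate of $y\in M_2(A)$. For $n=3$ we view $\g_1$ as $A^2$, with basis
$e_{ij},e_{kl}$. Define an $A$-bilinear form on $\g_1$ by
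\begin{equation}
\beta(x,y)=
\begin{cases}
\tr(xy^*)=\det(x+y)-\det x-\det y,& n=4,\\
\det(x,y),& n=3.
\end{cases}\tag{2.2}
\end{equation}
In both cases $\beta(e_{ij},e_{kl})=1$. For $x,y\in\g$ put
$\psi_\lambda(x,y)=\beta(x_1,y_1)$, where $x_1,y_1$ are the components in $\g_1$.

\head{Lemma 2.3.}{\it For each $\lambda\in P_n$, the form $\psi_\lambda$ is an
$A$-valued $2$-cocycle on $\g$.}

\head{Proof:}We have $\beta(x,x)=0$; for $n=4$ the reason is that $2\det x=0$ in
$A$. It is enough to check the cocycle identity on homogeneous $x,y,z$. All three
terms vanish unless the degrees add up to $2$, so by cyclic symmetry we may take
$x,y\in\g_1$ and $z\in\g_0$. Let $S$ and $T$ be the $I\times I$ and $J\times J$
blocks of $z$. Then $[z,x]=Sx-xT$ and $\tr T=-\tr S$. Since $[x,y]=0$, and
$r(n)=0$ in $A$, the identity will follow from
\begin{equation}
\beta([z,x],y)+\beta(x,[z,y])=r(n)\,\tr(S)\,\beta(x,y).\tag{2.4}
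\end{equation}

Let $n=4$. In $M_2(A)$ one has $(uv)^*=v^*u^*$ and $u+u^*=\tr(u)1$. So the left
side of (2.4) is
$$\tr\big((S+S^*)xy^*\big)-\tr\big(x(T+T^*)y^*\big)
=(\tr S-\tr T)\beta(x,y)=2\tr(S)\beta(x,y).$$

Let $n=3$. Every endomorphism $D$ of $A^2$ satisfies
$$\det(Dx,y)+\det(x,Dy)=\tr(D)\det(x,y),$$
and $D:x\mapsto Sx-xT$ has trace $|J|\tr S-|I|\tr T=3\tr S$. $\Box$
\medskip

Pulled back to $L$, the cocycle $\psi_\lambda$ induces a linear map
$\Psi_\lambda:U\to A$. For $\mu=(I',J')\in P_n$ we have
\begin{equation}
\Psi_\lambda(w_\mu(a))=
\begin{cases}\bar a,&\mu=\lambda,\\ 0,&\mu\ne\lambda.\end{cases}\tag{2.5}
\end{equation}
The first line holds because $\beta(e_{ij},e_{kl})=1$. For the second, a nonzero
value requires both matrix units coming from $w_\mu(a)$ to lie in the $I\times J$
block. Then $I'\subseteq I$ and $J'\subseteq J$, so $\mu=\lambda$.

Taken together, the six cocycles give a linear map $\Psi=(\Psi_\lambda):U\to A^6$
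and, by (1.6), a central extension
\begin{equation}
\sth=L\oplus A^6\longrightarrow L.\tag{2.6}
\end{equation}

\section*{\S3 Universality of the coverings}

For $\lambda=(I,J)\in P_n$, let $W_\lambda\subseteq U$ be the span of all
$\la X_{ij}(a),X_{kl}(b)\ra$ with $\{i,k\}=I$ and $\{j,l\}=J$, the indices being
taken in any order.

\head{Lemma 3.1.}{\it For every $n\ge3$ we have
$H_2(L)=\sum_{\lambda\in P_n}W_\lambda$.}

\head{Proof:}Call the sum $W$. By (1.3), $W\subseteq\ker\partial$.

We first check that $\la X_{ij}(a),X_{kl}(b)\ra\in W$ whenever $j\ne k$ and
$i\ne l$. The sets $\{i,k\}$ and $\{j,l\}$ are then disjoint, so this holds by
definition unless some index $m$ lies in neither. In that case $X_{ij}(a)$
commutes with $X_{km}(b)$ and $X_{ml}(1)$, and (1.5) gives
$$\la X_{ij}(a),X_{kl}(b)\ra=\la X_{ij}(a),[X_{km}(b),X_{ml}(1)]\ra=0.$$

Next, for each pair $i\ne j$ choose $q\ne i,j$ and put
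$Y_{ij}(a)=\la h_{iq},X_{ij}(a)\ra$. For any $k\ne i,j$, apply (1.5) with
$z=h_{iq}$, $x=X_{ik}(a)$ and $y=X_{kj}(b)$. The two eigenvalues given by Lemma
1.4 add up to $(d_i-d_k)+(d_k-d_j)=1$, so
\begin{equation}
Y_{ij}(ab)=\la X_{ik}(a),X_{kj}(b)\ra.\tag{3.2}
\end{equation}

Give $L\oplus(U/W)$ the bracket (1.6) of the cocycle $\la x,y\ra+W$. The elements
$(X_{ij}(a),\,Y_{ij}(a)+W)$ are linear in $a$. They satisfy (1.2) by (3.2), and
(1.3) by the first step. They therefore define a homomorphism
$L\to L\oplus(U/W)$, which has the form $x\mapsto(x,s(x))$ because its first
component fixes the generators. Preservation of brackets says that
$s([x,y])=\la x,y\ra+W$. Hence $s(\partial u)=u+W$ for all $u\in U$, and
$\ker\partial\subseteq W$. $\Box$

\head{Lemma 3.3.}{\it Let $n=3$ or $4$, and let $\lambda\in P_n$. Then
$w_\lambda(R)=W_\lambda$ and $w_\lambda(\mathcal I_{r(n)})=0$.}

\head{Proof:}Take $i,j,k,l$ as in Definition 2.1. By skew-symmetry, $W_\lambda$
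is spanned by the elements
$$f(a,b)=\la X_{ij}(a),X_{kl}(b)\ra,\qquad g(a,b)=\la X_{il}(a),X_{kj}(b)\ra .$$
Write $w(a)=w_\lambda(a)=f(a,1)$.

Suppose $j\ne l$. Applying (1.5) to $z=X_{jl}(c)$ and the commuting pair
$x=X_{ij}(a)$, $y=X_{kj}(b)$, we get $g(ac,b)+f(a,bc)=0$. The case $c=1$ says
that $g=-f$, and so
\begin{equation}
f(a,bc)=f(ac,b).\tag{3.4}
\end{equation}
Taking $b=1$ gives $f(a,c)=w(ac)$, so $w(R)=W_\lambda$. Now (3.4) reads
$w(abc)=w(acb)$, so $w$ kills $R[R,R]$.

Suppose $j=l$, so that $i\ne k$ and $g=f$. Applying (1.5) to $z=X_{ki}(c)$,
$x=X_{ij}(a)$, $y=X_{ij}(b)$, we get $f(a,cb)=f(b,ca)$. The case $c=1$ says that
$f$ is symmetric, and so $f(a,cb)=f(ca,b)$. As before, $f(a,c)=w(ca)$ and
$w(cba)=w(bca)$. Thus $w(R)=W_\lambda$, and $w$ kills $[R,R]R$, which is $R[R,R]$
by (1.7).

In either case, (1.5) with $z=h_{ij}$, $x=X_{ij}(a)$, $y=X_{kl}(1)$ and Lemma 1.4
give
$$(2+d_k-d_l)\,w(a)=0.$$
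For $n=4$ the four indices are distinct and the coefficient is $2$. For $n=3$
exactly one of $k=i$, $l=j$ holds and the coefficient is $3$. So $w$ kills
$r(n)R$. $\Box$

\head{Theorem 3.5.}{\it For $n=3,4$, the map $\Psi$ restricts to an isomorphism
$$H_2(\st)\cong R_{r(n)}^{\,6},$$
and the extension {\rm(2.6)} is the universal covering of $\st$.}

\head{Proof:}By Lemmas 3.1 and 3.3,
$$A^6\to H_2(L),\qquad(\bar a_\lambda)_{\lambda\in P_n}\mapsto
\sum_\lambda w_\lambda(a_\lambda)$$
is a well-defined linear surjection. By (2.5), $\Psi$ is a left inverse of it.
This proves the first assertion.

Since $\partial$ is onto and $\Psi$ is bijective on $\ker\partial$, the map
$(\partial,\Psi):U\to L\oplus A^6$ is bijective. It carries the bracket
$\la\partial u,\partial v\ra$ of $U$ to the bracket (1.6), so it identifies the
universal covering $U$ with $\sth$. $\Box$
\medskip

If $R$ is commutative and $K$ has characteristic $r(n)$, then
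$\mathcal I_{r(n)}=0$ and $R_{r(n)}=R$. This completes the proof of the Theorem
of the Introduction.

\section*{\S4 Concluding remarks}

As $P_n$ is empty for $n\ge5$, Lemma 3.1 also contains the vanishing theorem of
[Bl] and [KL].

\head{Theorem 4.1.}{\it $H_2(\st)=0$ for all $n\ge5$.}
\medskip

To pass to $sl_n(R)=[gl_n(R),gl_n(R)]$ we quote two results, neither of which was
used above. First, if $R$ has a $K$-basis containing $1$ and $n\ge3$, the natural
map $\phi:\st\to sl_n(R)$ is a central extension whose kernel is the cyclic
homology group $HC_1(R)$ [KL]. Second, if $L\to M$ is a central extension with $L$
perfect, then the universal covering of $L$ is also that of $M$
[N, Corollary 1.9]. Hence $H_2(sl_n(R))\cong\ker(\phi\partial)$, which Theorem
3.5 identifies with $\ker\phi\oplus A^6$. This recovers the low rank cases of
[GS, Theorem 4.2].

\head{Theorem 4.2.}{\it If $R$ has a $K$-basis containing $1$, then for $n=3,4$
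$$H_2(sl_n(R))\cong HC_1(R)\oplus R_{r(n)}^{\,6}.$$}

\end{document}
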